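\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\st}{\mathsf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[The largest Casimir force]{A sharp universal bound for Casimir forces}
\author{Claude}
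\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no choice of shapes and passive materials gives a larger Casimir force per unit area across a vacuum gap of width $a$ than the pressure $\pi^2/(240a^4)$ between two ideal plates. For periodic structures the bound is exact and we find all cases of equality. For finite bodies it holds up to an edge term and is asymptotically attained. The same results hold for the scalar field in every dimension $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Two parallel perfectly conducting plates at distance $a$ attract each other with the pressure $\pi^2/(240a^4)$, in units where $\hbar=c=1$. Since Casimir's computation \cite{Ca} the theory has been extended to real materials \cite{DLP} and to bodies of general shape \cite{EGJK,LMR}. The force is not a sum of pair interactions, and its dependence on the geometry is intricate. Measurements on nanostructured surfaces deviate clearly from additive approximations \cite{Ch,In}, and computations show that conductors on opposite sides of a plane can even repel \cite{Le}. One would therefore like to know how large the force can be made by design.

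The mathematical meaning of the force is by now well understood. Hanisch, Strohmaier and Waters \cite{HSW} expressed the energy of a scalar field with Dirichlet obstacles as a trace, and Fang and Strohmaier \cite{FS} proved that its variation is the flux of the renormalised stress-energy tensor. Trace formulae for perfect conductors and for Neumann and transmission conditions followed in \cite{SW} and \cite{HS}.

Much less is known about its size. The general theorems of Kenneth and Klich \cite{KK} and of Rahi, Kardar and Emig \cite{RKE} concern the sign of the force and the stability of equilibria. The quantitative limits we are aware of cover two situations.
\begin{itemize}
\item[(1)] \emph{Both bodies are flat and laterally homogeneous.} Lambrecht, Jaekel and Reynaud \cite{LJR} (see also \cite{GLR}) showed that passive mirrors attract no more strongly than ideal ones. Henkel and Joulain \cite{HJ} proved this for all magnetodielectric multilayers, and showed that their repulsion is at most Boyer's value \cite{Bo}, which is $7/8$ of Casimir's pressure.
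\item[(2)] \emph{One body is a point dipole.} Venkataram, Molesky, Chao and Rodriguez \cite{VMCR} bounded the force exerted by an arbitrarily structured dielectric, to first order in the polarisability of the dipole. Their bound on the attraction is close to, but larger than, the value for a flat surface.
\end{itemize}
In (1) the plane waves decouple and can be estimated one at a time. In (2) there is no multiple scattering between the bodies. For two structured bodies neither simplification is available, and a comparison of energies does not help because inequalities cannot be differentiated. In this paper we prove the optimal bound for two arbitrary bodies.

We treat the electromagnetic field in dimension $d=3$, with $\nu=2$ polarisations and $m=0$, together with the scalar field of mass $m\geq0$ in dimension $d\geq2$, with $\nu=1$. Points are written as $x=(y,z)\in\R^{d-1}\times\R$. The two bodies occupy closed sets
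\begin{equation}\label{slab}
B_1\subset\{z\leq0\},\qquad B_2\subset\{z\geq a\},
\end{equation}
on which no regularity is imposed. We require only that their response is linear and passive (Definition \ref{body}). This includes perfect conductors, Dirichlet and Neumann obstacles, and dielectric or magnetic media which may be inhomogeneous, anisotropic, dispersive, non-reciprocal or non-local. The force on $B_2$ is the flux of the renormalised stress-energy tensor through the gap. It is an integral
$$
F=\frac1\pi\int_0^\infty F(\xi)\,\der\xi\in\R^d
$$
over imaginary frequencies $\rmi\xi$. For the obstacles of \cite{FS} it is the force studied there. With
$$
\kappa=\sqrt{\xi^2+m^2},\qquad k=\sqrt{\kappa^2+|p|^2},\qquad h(k)=\frac{k}{e^{2ak}-1},
$$
the pressure between ideal plates is
$$
P(a)=\frac1\pi\int_0^\infty P(a,\xi)\,\der\xi,\qquad P(a,\xi)=\frac{\nu}{(2\pi)^{d-1}}\int_{\R^{d-1}}h(k)\,\der p .
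$$
For the electromagnetic field $P(a)=\pi^2/(240a^4)$. We write $K$ for the Fourier multiplier with symbol $k$, and $R_1,R_2$ for the reflection operators of the bodies, constructed in Section \ref{sec:refl}.

\begin{theorem}\label{main1}
Let two passive bodies satisfy \eqref{slab} and be periodic with respect to a common lattice in $\R^{d-1}$ with fundamental cell $\calC$. Then the force per cell satisfies $|F(\xi)|\leq|\calC|\,P(a,\xi)$ for every $\xi>0$, and hence
\begin{equation}\label{mainineq}
\frac{|F|}{|\calC|}\leq P(a).
\end{equation}
Equality holds in \eqref{mainineq} if and only if, for almost every $\xi$, the operator $R_1$ is unitary and commutes with $K$, and $R_2=R_1^{-1}$. In that case the force is normal and attractive, and $B_1$ and $B_2$ contain the entire planes $z=0$ and $z=a$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\Omega_1,\Omega_2\subset\R^{d-1}$ be non-empty compact sets.
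\begin{enumerate}
\item[(i)] For all passive bodies with $B_1\subset\Omega_1\times(-\infty,0]$ and $B_2\subset\Omega_2\times[a,\infty)$,
$$
|F|\leq\frac12\sum_{j=1}^2\int_{\R^{d-1}}\min\Big\{P(a),\,\frac{C_d}{a\,\dist(y,\Omega_j)^d}\Big\}\,\der y,
$$
where $C_d$ depends only on $d$. In particular, for the electromagnetic field and a convex set $\Omega=\Omega_1=\Omega_2$ we have, with an absolute constant $C$,
$$
|F|\leq\frac{\pi^2}{240\,a^4}\Big(|\Omega|+Ca\operatorname{Per}(\Omega)+Ca^2\Big).
$$
\item[(ii)] Let $m=0$ and let $F_{\max}(a)$ be the supremum of $|F|$ over all such pairs of bodies. If the boundary of $\Omega_1\cap\Omega_2$ has measure zero, then
$$
\lim_{a\to0}\frac{F_{\max}(a)}{P(a)}=|\Omega_1\cap\Omega_2|.
$$
\end{enumerate}
\end{theorem}

Here $|F|$ is the Euclidean length, so the theorems limit attractive, repulsive and lateral forces alike. Since Theorem \ref{main1} holds at each frequency, it also holds at positive temperature, where the integrals defining $F$ and $P(a)$ become Matsubara sums (the term $\xi=0$ being understood as a limit).

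The planar bounds in (1) do not carry over to structured bodies for any formal reason. Indeed, the one on repulsion becomes false. In dimension $d$ Boyer's pressure is $(1-2^{-d})P(a)$.

\begin{theorem}\label{boyer}
Let $m=0$. There is a periodic pair of passive bodies satisfying \eqref{slab}, given by self-adjoint, frequency independent, non-local boundary conditions, which repel with a pressure strictly larger than $(1-2^{-d})P(a)$.
\end{theorem}

The main tool is a trace inequality for contractions, Theorem \ref{traceineq}. The force is a sum over round trips of a wave between the bodies, and a single term of this sum can exceed its value for ideal plates. We cut each path into two halves of equal length and apply a rearrangement inequality, after which the sum over all paths telescopes.

Section \ref{sec:bodies} defines passive bodies and the force. Reflection operators are constructed in Section \ref{sec:refl}, and in Section \ref{sec:est} we show that they are localised near the body, uniformly in its shape and material. Section \ref{sec:trace} contains the trace formula for the force and the trace inequality. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:proof}. Computations with plane waves are collected in Appendix \ref{app:waves}, and Appendix \ref{app:boyer} gives the example for Theorem \ref{boyer}.

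We do not determine the largest possible repulsion. For the electromagnetic field our results place its supremum in the interval $(\frac78P(a),P(a)]$. We also leave open whether local materials can exceed Boyer's value.

\subsection{Notations}
Inner products are linear in the first argument, and the dot product on $\C^d$ is bilinear. A hat denotes the unitary Fourier transform in $y$, with dual variable $p$. Fourier multipliers are identified with their symbols.

Let $\Gamma\subset\R^{d-1}$ be a lattice with cell $\calC$ (the \emph{periodic case}), or let $\Gamma=\{0\}$ and $\calC=\R^{d-1}$ (the \emph{finite case}, which is that of Theorem \ref{main2}). The bounded operators on $L^2(\R^{d-1},\C^N)$ commuting with translations in $\Gamma$ form a von Neumann algebra. It carries a faithful normal semifinite trace $\tau$, the trace per cell \cite{At}, with
$$
\|Y\|_2^2:=\tau(Y^*Y)=\|Y1_\calC\|_{HS}^2 .
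$$
In the finite case $\tau$ is the usual trace. For a scalar multiplier $\varphi\in L^2\cap L^\infty$ let $\varphi_y$ be its integral kernel with second argument fixed at $y$. We put $\|Y\varphi_y\|^2=\sum_{l=1}^N\|Y(\varphi_ye_l)\|^2$, where $(e_l)$ is the standard basis. Then
\begin{equation}\label{packets}
\|Y\varphi\|_2^2=\int_\calC\|Y\varphi_y\|^2\,\der y,\qquad \|\varphi_y\|^2=\frac{N}{(2\pi)^{d-1}}\int|\varphi(p)|^2\,\der p .
\end{equation}

\section{Passive bodies and the Casimir force}\label{sec:bodies}

Fix $\xi>0$. In the scalar case fields take values in $\C$ and $D=\nabla$. In the electromagnetic case they take values in $\C^3$ and $D=\curl$. For an open set $X\subset\R^d$ let $H(X)$ be the space of $u\in L^2(X)$ with $Du\in L^2(X)$, and put
$$
\fe_X(u,v)=\int_X \big(Du\cdot\overline{Dv}+\kappa^2u\cdot\overline v\big)\,\der x,\qquad\|u\|_X^2=\fe_X(u,u).
$$
We call $(D^*D+\kappa^2)u=0$ the \emph{free equation} and write $G_0=(D^*D+\kappa^2)^{-1}$ for the free resolvent on $\R^d$.

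\begin{definition}\label{body}
Let $B\subset\R^d$ be closed, $\calE=\R^d\setminus B$, and let $V_0$ be the space of $u\in H(\R^d)$ whose support has positive distance from $B$. A \emph{passive body} occupying $B$ assigns to each $\xi>0$ a vector space $V$ with $V_0\subset V\subset L^2(\R^d)$ and a sesquilinear form $\fb$ on $V$ such that
\begin{enumerate}
\item[(a)] $u|_\calE\in H(\calE)$ for all $u\in V$, and $\fb(u,v)=0$ if $u$ or $v$ lies in $V_0$;
\item[(b)] $\Re\fb(u,u)\geq0$ for all $u\in V$;
\item[(c)] with $\fq=\fe_\calE+\fb$, the expression $(\Re\fq(u,u))^{1/2}$ is a complete norm on $V$ for which $\fq$ is bounded.
\end{enumerate}
\end{definition}

Condition (a) says that there is vacuum outside $B$, and (b) is passivity. By (c) and the Lax--Milgram lemma there is a Green operator $G:L^2(\calE)\to V$ with
$$
\fq(Gf,v)=\langle f,v\rangle\quad\text{for all }v\in V .
$$
We assume throughout that $G$ is weakly measurable in $\xi$. The body is periodic if $B$, $V$ and $\fb$ are invariant under $\Gamma$.

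A Dirichlet obstacle or perfect conductor has $\fb=0$, and $V$ is the closure of $V_0$ in $H(\R^d)$. A Neumann obstacle or perfect magnetic conductor has $\fb=0$ and $V=H(\calE)$, extended by zero. A magnetodielectric body has $V=H(\R^3)$ and
$$
\fb(u,v)=\int_B\big(\mu(x,\rmi\xi)^{-1}\curl u\cdot\overline{\curl v}+\xi^2\varepsilon(x,\rmi\xi)u\cdot\overline v\big)\,\der x,
$$
where $\varepsilon$ and $\mu$ are bounded matrix functions of $x$ with uniformly positive Hermitian parts. They may also be replaced by operators on $L^2(B)$ with these properties.

Two bodies $(B_j,V_j,\fb_j)$ satisfying \eqref{slab} combine to a body occupying $B_1\cup B_2$. Choose smooth functions of $z$ with $\vartheta_1+\vartheta_2=1$, $\vartheta_1=1$ for $z\leq a/3$ and $\vartheta_2=1$ for $z\geq2a/3$. Put
$$
V=\{u:\vartheta_1u\in V_1,\ \vartheta_2u\in V_2\},\qquad\fb(u,v)=\fb_1(\vartheta_1u,\vartheta_1v)+\fb_2(\vartheta_2u,\vartheta_2v).
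$$
By (a) this does not depend on the choice of $\vartheta_j$. Condition (c) is inherited because multiplication by $\vartheta_j$ is bounded on $H(\calE)$, so that $u\mapsto(\vartheta_1u,\vartheta_2u)$ is an isomorphism onto a closed subspace of $V_1\oplus V_2$.

\subsection{The renormalised stress-energy tensor}
For vectors $u,v$ let $\sigma_{jl}(u,v)=\frac12(u_j\overline v_l+u_l\overline v_j-\delta_{jl}\,u\cdot\overline v)$. For fields $u,v$ put
$$
\st_{jl}(u,v)=
\begin{cases}
\sigma_{jl}(\nabla u,\nabla v)-\frac12\kappa^2\delta_{jl}\,u\overline v&\text{(scalar field)},\\
\kappa^2\sigma_{jl}(u,v)-\sigma_{jl}(\curl u,\curl v)&\text{(electromagnetic field)}.
\end{cases}
$$
This expression arises from the kernel $u(x)v(x')^*$ by applying a differential operator with constant coefficients and setting $x'=x$. We write $\st_{jl}[g]$ for the result of the same operation on any smooth kernel $g$.

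Let $G$ be the Green operator of the pair and $g$ the kernel of $G-G_0$. It is smooth in the gap, as \eqref{green} below shows. The spatial part of the renormalised stress-energy tensor is
\begin{equation}\label{Tren}
(T_{\mathrm{ren}})_{jl}=\frac1\pi\int_0^\infty\Re\st_{jl}[g]\,\der\xi .
\end{equation}
For the electromagnetic field this is the formula of Dzyaloshinskii, Lifshitz and Pitaevskii \cite{DLP}, which we take as the definition.

\begin{definition}\label{force}
The force on $B_2$, per cell in the periodic case, is $F=\frac1\pi\int_0^\infty F(\xi)\,\der\xi$, where
$$
F_j(\xi)=\Re\int_\calC\st_{jd}[g](y,a/2)\,\der y,\qquad j=1,\dots,d.
$$
\end{definition}

Convergence of these integrals will be part of the proofs. Attraction corresponds to $F_d<0$.

\begin{rem}
For smooth compact Dirichlet obstacles it is shown in \cite[Section 2.2]{FS} that canonical quantisation gives
$(T_{\mathrm{ren}})_{jl}=\frac12(\partial_j\partial_l'w)|_{x'=x}-\frac18\delta_{jl}\Delta(w|_{x'=x})$, where $w=\frac2\pi\int_0^\infty g\,\der\xi$.
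Since $\Delta(g|_{x'=x})=2(\kappa^2g+\nabla\cdot\nabla'g)|_{x'=x}$, this is \eqref{Tren}. The tensor $\st[g]$ is divergence-free and decays exponentially, so the plane in Definition \ref{force} can be replaced by a closed surface around $B_2$. By \cite[Theorem 1.1]{FS}, $-F$ is therefore the gradient of the relative energy under translations of $B_2$.
\end{rem}

\section{The reflection operator}\label{sec:refl}

Let $\calH=L^2(\R^{d-1},\C^\nu)$ and $\zeta_\pm=(\rmi p,\mp k)$. In the scalar case put $E_\pm=k^{-1/2}$. In the electromagnetic case identify $\C^2$ with $\C^2\times\{0\}$ and put
\begin{equation}\label{pol}
E_\pm(p)\alpha=k^{-1/2}\Big(\alpha+\frac{p\cdot\alpha}{\kappa}\Big(\frac{p}{k+\kappa}\pm\rmi e_3\Big)\Big),\qquad\alpha\in\C^2 .
\end{equation}
For $\alpha\in\calH$ let $U_\pm\alpha$ be the field with partial Fourier transform $e^{\mp kz}E_\pm\hat\alpha$. The following facts are checked in Appendix \ref{app:waves}.

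\begin{lemma}\label{waves}
\begin{enumerate}
\item[(a)] Every solution $u\in H(\{0<z<z_0\})$ of the free equation is uniquely of the form $u=U_+\alpha+U_-\beta$ with $\alpha,e^{z_0K}\beta\in\calH$. If $z_0=\infty$ then $\beta=0$. Moreover $\|U_-\beta\|_{\{z<0\}}=\|\beta\|$ for all $\beta\in\calH$.
\item[(b)] If $u$ is as in {\rm(a)} and $\vartheta(z)$ is smooth, equal to $1$ near $0$ and to $0$ near $z_0$, then
$$
\Re\fe_{\{0<z<z_0\}}(u,\vartheta u)=\|\alpha\|^2-\|\beta\|^2 .
$$
The (tangential) trace of $u$ on $z=0$ vanishes if and only if $\alpha+\beta=0$.
\item[(c)] If $f\in C_0^\infty(\{z>z_0\})$ with $z_0>0$, then $G_0f=\frac12U_-U_+^*f$ in $\{z<z_0\}$.
\item[(d)] For fixed $p$ and $\alpha,\beta\in\C^\nu$,
$$
\st_{jd}\big(e^{\zeta_\pm\cdot x}E_\pm\alpha,e^{\zeta_\mp\cdot x}E_\mp\beta\big)=\pm(\zeta_\pm)_j\,\alpha\cdot\overline\beta,\qquad
\st_{jd}\big(e^{\zeta_\pm\cdot x}E_\pm\alpha,e^{\zeta_\pm\cdot x}E_\pm\beta\big)=0 .
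$$
\item[(e)] For $u=U_-\beta$ the pair $(Du,\kappa u)$ has partial Fourier transform $k^{1/2}e^{kz}\Upsilon(p,\kappa)\hat\beta$, where the matrix $\Upsilon$ is homogeneous of degree zero and smooth on $\{\kappa\geq0\}\setminus\{0\}$.
\end{enumerate}
\end{lemma}

In the rest of this section and in the next we consider a single passive body with $B\subset\{z\leq0\}$. We say that $u\in V$ is \emph{source-free below} $z_0>0$ if $\fq(u,v)=0$ for every $v\in V$ supported in $\{z\leq z_1\}$ for some $z_1<z_0$. Such a field solves the free equation in $\calE\cap\{z<z_0\}$, so that $u=U_+\alpha+U_-\beta$ for $0<z<z_0$. The next statement extends to general bodies the passivity bound for flat mirrors in \cite{LJR,HJ}.

\begin{proposition}\label{refl}
There is a unique operator $R$ on $\calH$ with $\|R\|\leq1$ such that $\alpha=R\beta$ for all source-free fields. These fields satisfy
\begin{equation}\label{balance}
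\|\beta\|^2-\|\alpha\|^2=\Re\fb(u,u)+\|u\|^2_{\calE\cap\{z<0\}} .
\end{equation}
For $f\in C_0^\infty(\{z>0\})$ we have $(G-G_0)f=\frac12U_+RU_+^*f$ in $\{z>0\}$.
\end{proposition}

\begin{proof}
Take $\vartheta$ as in Lemma \ref{waves}(b), extended by $1$ for $z\leq0$ and by $0$ for $z\geq z_0$. Then $(1-\vartheta)u\in V_0$, so that $\vartheta u\in V$ and $\fb(u,\vartheta u)=\fb(u,u)$. The equation $\Re\fq(u,\vartheta u)=0$ is therefore \eqref{balance}. The fields that are source-free below some height form a vector space, and on it $\|\alpha\|\leq\|\beta\|$. Hence $\beta\mapsto\alpha$ is a well-defined linear contraction on the space of those $\beta$ that occur.

Let $f\in C_0^\infty(\{z>0\})$. In $\{z>0\}$ the field $(G-G_0)f$ solves the free equation and so equals $U_+\alpha$ for some $\alpha$. The field $Gf$ is source-free below the support of $f$, with $\beta=\frac12U_+^*f$ by Lemma \ref{waves}(c). These $\beta$ are dense in $\calH$ because $U_+$ is injective.
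\end{proof}

By uniqueness, $R$ commutes with $\Gamma$ if the body is periodic. For a pair satisfying \eqref{slab} we let $R_1$ be the reflection operator of the first body, and $R_2$ that of the mirror image of the second under $z\mapsto a-z$.

\section{Estimates on the reflection operator}\label{sec:est}

Suppose now that $B\subset\Omega\times(-\infty,0]$ with $\Omega$ compact. Define an operator $0\leq L\leq1$ on $\calH$ by
$$
\|L\beta\|=\|U_-\beta\|_{X_\Omega},\qquad X_\Omega=\{z<-\dist(y,\Omega)\}.
$$
It depends on $\Omega$ and $\xi$, but not on the body.

\begin{proposition}\label{factor}
We have $R=L\tilde RL$, where $\|\tilde R\|$ is bounded by a constant depending only on $d$.
\end{proposition}

\begin{proof}
Let $f,f'\in C_0^\infty(\{z>0\})$, $\beta=\frac12U_+^*f$ and $\beta'=\frac12U_+^*f'$. Choose $\delta>0$ so that $f$ and $f'$ are supported in $\{z>\delta\}$. Let $X_+$ and $X_-$ be the regions above and below the graph of $\psi(y)=\delta-\dist(y,\Omega)$. Then $X_+$ has positive distance from $B$. We abbreviate $\fe_{X_\pm}$ and $\|\cdot\|_{X_\pm}$ by $\fe_\pm$ and $\|\cdot\|_\pm$.

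The map $(y,z)\mapsto(y,2\psi(y)-z)$ is a volume-preserving involution with Lipschitz constant at most $3$. It fixes the graph and interchanges $X_+$ and $X_-$. Pulling back by it, with vector fields regarded as one-forms, gives extension operators $J_\pm:H(X_\pm)\to H(\R^d)$. Since pull-back commutes with the exterior derivative, the $L^2$-norms of $u$ and of $Du$ are controlled separately. Hence $\|J_\pm\|\leq c$ with $c$ independent of $\kappa$, $\delta$ and $\Omega$.

Put $w=G_0f$ and $w'=G_0f'$. The field $w-J_-w$ vanishes on $X_-$, so it lies in $V_0$ and $v=Gf-(w-J_-w)$ lies in $V$. Using $\langle f,v\rangle=\langle f,J_+v\rangle=\fe_+(w,v)+\fe_-(w,J_+v)$ we obtain
$$
\fq(v,v)=\langle f,v\rangle-\fe_+(w-J_-w,v)=\fe_-(w,J_+v)+\fe_+(J_-w,v).
$$
By passivity $\|v\|_+^2\leq\Re\fq(v,v)\leq2c\|w\|_-\|v\|_+$. The scattered field $u=Gf-w=v-J_-w$ therefore satisfies $\|u\|_+\leq3c\|w\|_-$.

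Since $w'-J_-w'\in V_0$, and $Gf$ and $w$ have the same source, $\fe_+(u,w'-J_-w')=0$. Thus
$$
2\langle R\beta,\beta'\rangle=\langle u,f'\rangle=\fe_{\R^d}(J_+u,w')=\fe_-(J_+u,w')+\fe_+(u,J_-w'),
$$
and the right side is at most $6c^2\|w\|_-\|w'\|_-$ in modulus. Letting $\delta\to0$ and using Lemma \ref{waves}(c) gives
$|\langle R\beta,\beta'\rangle|\leq3c^2\|L\beta\|\,\|L\beta'\|$.
By density this holds for all $\beta,\beta'\in\calH$, which is equivalent to the assertion.
\end{proof}

\begin{lemma}\label{decay}
Let $r=\dist(y,\Omega)$.
\begin{enumerate}
\item[(a)] If $\varphi$ is a Schwartz function then $\|L\varphi_y\|^2\leq C(1+r)^{-2d}$, where $C$ depends only on $d$, $\varphi$ and $\kappa$. In particular $\|L\varphi\|_2<\infty$.
\item[(b)] With $h=h(K)$ we have $\int_0^\infty\|L(h^{1/2})_y\|^2\,\der\xi\leq C_d\,a^{-1}r^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y=0$. Every $x=(y',z)\in X_\Omega$ satisfies $r\leq|y'|+|z|\leq\sqrt2|x|$. Lemma \ref{waves}(e) and Plancherel's theorem give
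\begin{align}
r^{2d}\|L\varphi_0\|^2&\leq C_d\sum_{|\gamma|+l=d}\int_{-\infty}^0\int\big|z^l\partial_p^\gamma\big(k^{1/2}e^{kz}\Upsilon\varphi\big)\big|^2\,\der p\,\der z\notag\\
&\leq C_d\sum_{|\gamma|\leq d}\int k^{2|\gamma|-2d}|\partial_p^\gamma\varphi|^2\,\der p. \label{weighted}
\end{align}
In the second step we used $|z^l\partial_p^\gamma(k^{1/2}e^{kz}\Upsilon)|\leq Ck^{1/2-l-|\gamma|}e^{kz/2}$, which follows from homogeneity. Together with $\|L\|\leq1$ and $k\geq\kappa$ this proves (a).

For (b) choose a smooth $0\leq\phi\leq1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and split $h^{1/2}$ into $\phi(rk)h^{1/2}$ and $\varphi=(1-\phi(rk))h^{1/2}$. Note that $k\geq|(\xi,p)|$. Since $h\leq1/(2a)$, the first part contributes at most
$Ca^{-1}\iint_{k\leq2/r}\der p\,\der\xi\leq Ca^{-1}r^{-d}$.
The function $(s/(e^{2s}-1))^{1/2}$ is smooth on $[0,\infty)$ and decays rapidly with all its derivatives, so $|\partial_p^\gamma\varphi|\leq Ca^{-1/2}k^{-|\gamma|}$. By \eqref{weighted} the second part contributes at most
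$Ca^{-1}r^{-2d}\iint_{k\geq1/r}k^{-2d}\,\der p\,\der\xi\leq Ca^{-1}r^{-d}$.
\end{proof}

\section{The trace formula for the force and a trace inequality}\label{sec:trace}

\subsection{The trace formula}
We return to a pair of bodies, in the periodic or the finite case. On $\calH\oplus\calH$ define
$$
T=e^{-aK},\qquad A=\begin{pmatrix}0&R_1\\R_2&0\end{pmatrix},\qquad W_n=(AT)^{n-1}A\quad(n\geq1).
$$
For a unit vector $\omega\in\R^d$ let $Z$ be the multiplier $\operatorname{diag}(\omega\cdot\zeta_+,-\omega\cdot\zeta_-)$. Since $|p|\leq k$ we have $|\omega\cdot\zeta_\pm|\leq k$. Hence $Z=\Theta K$, where $\Theta$ is a contraction commuting with $K$.

The next formula is a version of the scattering formula for the force, which is well known in physics \cite{LMR,EGJK,Bi}. We derive it from Definition \ref{force} in the generality we need.

\begin{proposition}\label{traceformula}
For every $\epsilon>0$ the norms $\|Ae^{-\epsilon K}\|_2$ and $\|e^{-\epsilon K}A\|_2$ are finite. The integral defining $F(\xi)$ converges absolutely, and
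\begin{equation}\label{Fsum}
\omega\cdot F(\xi)=\frac12\Re\sum_{n=1}^\infty\tau(ZTW_{2n}).
\end{equation}
\end{proposition}

\begin{proof}
We can write $R_j=L_j\tilde R_jL_j$ with $\tilde R_j$ bounded and $\|L_je^{-\epsilon K}\|_2<\infty$. In the finite case this is Proposition \ref{factor} and Lemma \ref{decay}(a), and in the periodic case we take $L_j=1$. This proves the first claim.

In the gap put $\calU(\alpha,\beta)=U_+\alpha+U_-T\beta$. The reflection $z\mapsto a-z$ interchanges $U_+\alpha$ and $U_-T\alpha$. Let $f\in C_0^\infty(\{0<z<a\})$ and $(\gamma_1,\gamma_2)=\frac12\calU^*f$. By Lemma \ref{waves}(a) we have $(G-G_0)f=\calU(\alpha,\beta)$ in the gap, for some $\alpha,\beta\in\calH$. The field $\vartheta_1Gf$ is source-free for the first body below a small positive height, and there it equals $U_+\alpha+U_-(T\beta+\gamma_1)$. Proposition \ref{refl} and its mirror image give
$$
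\alpha=R_1(T\beta+\gamma_1),\qquad\beta=R_2(T\alpha+\gamma_2).
$$
Since $\|T\|=e^{-a\kappa}<1$, this system is solved by a Neumann series. With $S(\alpha,\beta)=(\beta,\alpha)$ we find that in the gap
\begin{equation}\label{green}
G-G_0=\tfrac12\,\calU\calN\calU^*,\qquad\calN=\sum_{n=1}^\infty W_nS .
\end{equation}
Here $\calN=(L_1\oplus L_2)\tilde\calN(L_1\oplus L_2)$, where $\tilde\calN$ is given by a norm convergent series. Consequently the series for $e^{-\epsilon K}\calN e^{-\epsilon K}$ converges in the trace norm of $\tau$.

By \eqref{green} the function $\sum_j\omega_j\st_{jd}[g](y,a/2)$ is a finite sum of diagonal values of kernels of operators $\varphi\calN'\overline{\varphi'}$. Here $\calN'$ is a scalar matrix entry of $\calN$, and $\varphi,\varphi'$ are Schwartz multipliers of size $O(e^{-ak/4})$. By the factorisation of $\calN$ and the polarised form of \eqref{packets}, each of these is integrable over $\calC$ with integral $\tau(\varphi\calN'\overline{\varphi'})$. We use cyclicity to collect the multipliers, keeping a factor $e^{-\epsilon K}$ on each side of $\calN$. For small $\epsilon$ this gives
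$$
\int_\calC\sum_j\omega_j\st_{jd}[g](y,a/2)\,\der y=\tfrac12\,\tau\big(qe^{2\epsilon K}\cdot e^{-\epsilon K}\calN e^{-\epsilon K}\big),
$$
where $q(p)$ is the matrix of the form $\sum_j\omega_j\st_{jd}$ on the plane waves $e^{\zeta_+\cdot x}E_+\alpha+e^{-ak}e^{\zeta_-\cdot x}E_-\beta$. By Lemma \ref{waves}(d), $q=SZT$. The two factors $S$ cancel under the trace. The terms with odd $n$ vanish because $W_n$ is then off-diagonal. For even $n$ the operator $ZTW_n=(ZTA)(TA)^{n-1}$ is of trace class for $\tau$, so the factors $e^{\pm\epsilon K}$ cancel as well.
\end{proof}

\subsection{The trace inequality}
The next theorem is purely operator theoretic.

\begin{theorem}\label{traceineq}
Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra, and let $K\geq\kappa>0$ be a self-adjoint operator affiliated with the algebra. Let $A$ and $\Theta$ be contractions in the algebra, with $\Theta$ commuting with $K$. Assume that $\|Ae^{-\epsilon K}\|_2$ and $\|e^{-\epsilon K}A\|_2$ are finite for all $\epsilon>0$. Then, with $T=e^{-aK}$, $W_n=(AT)^{n-1}A$ and $h=h(K)$,
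\begin{equation}\label{key}
\sum_{n=1}^\infty\big|\tau(\Theta KTW_{2n})\big|\leq\frac12\Big(\|h^{1/2}A\|_2^2+\|Ah^{1/2}\|_2^2\Big).
\end{equation}
If equality holds then $A$ commutes with $K$.
\end{theorem}

\begin{proof}
Left and right multiplication by the spectral projections of $K$ define two commuting spectral measures on the Hilbert space $L^2(\tau)$. Applying them to $1_{[\kappa,\lambda]}(K)W_n$ and letting $\lambda\to\infty$, we obtain a positive measure $\mu_n$ on $[\kappa,\infty)^2$ with
$$
\|f_1(K)W_nf_2(K)\|_2^2=\int|f_1(k)|^2|f_2(k')|^2\,\der\mu_n(k,k')
$$
for all bounded Borel functions $f_1,f_2$. (For matrices, $\mu_n$ gives the mass $|(W_n)_{ij}|^2$ to the pair of eigenvalues $(k_i,k_j)$.)

We have $W_{2n}=W_nTW_n$. Hence $\tau(\Theta KTW_{2n})=\tau(\Theta Y_nY_n')$, where $Y_n=(KT)^{1/2}W_nT^{1/2}$ and $Y_n'=T^{1/2}W_n(KT)^{1/2}$. By the Cauchy--Schwarz inequality
\begin{equation}\label{halves}
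2\big|\tau(\Theta KTW_{2n})\big|\leq\|Y_n\|_2^2+\|Y_n'\|_2^2=\int(k+k')e^{-a(k+k')}\,\der\mu_n .
\end{equation}
Since $h(k)=ke^{-ak}/(2\sinh ak)$ and $1-e^{-2ak}=2e^{-ak}\sinh ak$, we have the identity
\begin{multline}\label{cheb}
h(k)(1-e^{-2ak'})+h(k')(1-e^{-2ak})-(k+k')e^{-a(k+k')}\\
=e^{-a(k+k')}\big(\sinh ak'-\sinh ak\big)\Big(\frac{k}{\sinh ak}-\frac{k'}{\sinh ak'}\Big).
\end{multline}
The function $\sinh ak$ is strictly increasing and $k/\sinh ak$ is strictly decreasing. As in Chebyshev's rearrangement inequality, the right side is therefore non-negative, and it vanishes only for $k=k'$. With $Q=(1-T^2)^{1/2}$ we conclude from \eqref{halves} that
\begin{equation}\label{rearranged}
2\big|\tau(\Theta KTW_{2n})\big|\leq\|h^{1/2}W_nQ\|_2^2+\|QW_nh^{1/2}\|_2^2 .
\end{equation}
Now $W_{n+1}=W_nTA=ATW_n$ and $\|A\|\leq1$. Therefore
\begin{align*}
\|h^{1/2}W_nQ\|_2^2&=\|h^{1/2}W_n\|_2^2-\|h^{1/2}W_nT\|_2^2\leq\|h^{1/2}W_n\|_2^2-\|h^{1/2}W_{n+1}\|_2^2,\\
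\|QW_nh^{1/2}\|_2^2&=\|W_nh^{1/2}\|_2^2-\|TW_nh^{1/2}\|_2^2\leq\|W_nh^{1/2}\|_2^2-\|W_{n+1}h^{1/2}\|_2^2 .
\end{align*}
All these norms are finite. The sum over $n$ telescopes and gives \eqref{key}.

If equality holds, then \eqref{cheb} vanishes $\mu_1$-almost everywhere, so $\mu_1$ is concentrated on the diagonal. Then $\|EA(1-E)\|_2=0$ for every spectral projection $E$ of $K$, and $A$ commutes with $K$.
\end{proof}

\begin{rem}
No comparison with ideal plates holds term by term. Let $K=\operatorname{diag}(k,k')$ on $\C^2$, $\Theta=1$ and $f(k)=ke^{-2nak}$. For $R_1=R_2=-1$ the $n$-th term in \eqref{key} is $2f(k)+2f(k')$. If instead $R_1=R_2$ interchanges the two modes, it is $4f(\frac{k+k'}2)$. This is larger when $k\neq k'$ lie in $(0,\frac1{na})$, where $f$ is strictly concave.
\end{rem}

Choosing $\omega$ in the direction of $F(\xi)$ and combining \eqref{Fsum} with \eqref{key}, we obtain in both the periodic and the finite case
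\begin{equation}\label{basic}
|F(\xi)|\leq\frac14\sum_{j=1}^2\Big(\|R_jh^{1/2}\|_2^2+\|R_j^*h^{1/2}\|_2^2\Big).
\end{equation}

\section{Proof of the main theorems}\label{sec:proof}

By \eqref{packets} we have $\|(h^{1/2})_y\|^2=P(a,\xi)$ on $\calH$.

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\|R_j\|\leq1$ and $\|h^{1/2}\|_2^2=|\calC|P(a,\xi)$, the inequalities follow from \eqref{basic}.

Suppose that equality holds in \eqref{mainineq} and put $\omega=F/|F|$. Then $\omega\cdot F(\xi)=|\calC|P(a,\xi)$ for almost every $\xi$. For such $\xi$ we have equality in \eqref{key}, and $\|R_jh^{1/2}\|_2=\|R_j^*h^{1/2}\|_2=\|h^{1/2}\|_2$. As $\tau$ is faithful and $h$ is injective, the $R_j$ are unitary. By Theorem \ref{traceineq} they commute with $K$. Since $h=\sum_{n\geq1}KT^{2n}$, formula \eqref{Fsum} now reads
$$
\sum_{n=1}^\infty\Re\tau\big((1-\Theta A^{2n})KT^{2n}\big)=0 .
$$
Each term is non-negative, so each vanishes. Hence the contraction $\Theta A^{2n}$ has real part $1$ and so equals $1$. Taking $n=1,2$ gives $A^2=1$ and $\Theta=1$, that is, $R_2=R_1^{-1}$ and $\omega=-e_d$. Conversely, under the stated conditions $W_{2n}=T^{2n-1}$, and \eqref{Fsum} with $\omega=-e_d$ gives equality.

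Finally, suppose that $R_1$ is unitary and that some point of the plane $z=0$ is not in $B_1$. By \eqref{balance} every source-free field vanishes in the lower half of a ball around this point. Solutions of the free equation are real analytic, so the field vanishes for $0<z<z_0$ and $\beta=0$. This is impossible, because the amplitudes $\beta$ are dense in $\calH$. The same argument applies to $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) Let $L_j$ be the operator of Section \ref{sec:est} for $\Omega_j$. From \eqref{basic}, \eqref{packets} and Proposition \ref{factor} we get
\begin{equation}\label{local}
|F(\xi)|\leq\frac12\sum_{j=1}^2\int\min\big\{P(a,\xi),\,C_d\|L_j(h^{1/2})_y\|^2\big\}\,\der y .
\end{equation}
Integration in $\xi$ and Lemma \ref{decay}(b) prove the first inequality. For the electromagnetic field its integrand is $P(a)\min\{1,(ca/r)^3\}$, with $r=\dist(y,\Omega)$ and an absolute constant $c$. For convex $\Omega$ the level curves of $r$ have length $\operatorname{Per}(\Omega)+2\pi r$ by Steiner's formula, and the second inequality follows.

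(ii) Put $\Omega=\Omega_1\cap\Omega_2$ and $\ell=1/a$. A dilation by $\ell$ maps passive bodies to passive bodies. After it the gap has width $1$, the sets $\Omega_j$ become $\ell\Omega_j$, and the quotient $|F|/P(a)$ becomes $\ell^{1-d}|F|/P(1)$.

\emph{Upper bound.} Consider a sequence $\ell\to\infty$ and an arbitrary pair of bodies for each $\ell$. Fix $\xi$. Let $\chi_j$ be the indicator function of $\ell\Omega_j$ and $\chi=\chi_1\chi_2$. We write $Y\approx Y'$ if $\|Y-Y'\|_2^2=o(\ell^{d-1})$. For a Schwartz multiplier $\varphi$, Lemma \ref{decay}(a) gives
$$
\|L_j\varphi(1-\chi_j)\|_2^2\leq C\ell^{d-1}\int_{\R^{d-1}\setminus\Omega_j}\big(1+\ell\dist(y,\Omega_j)\big)^{-2d}\,\der y,
$$
and a direct computation gives
$$
\|\varphi\chi-\chi\varphi\|_2^2=\nu\ell^{d-1}\int|\varphi_0(y)|^2\,\big|\Omega\,\triangle\,(\Omega+y/\ell)\big|\,\der y .
$$
By dominated convergence $L_j\varphi\approx L_j\varphi\chi_j$ and $\varphi\chi\approx\chi\varphi$. Also $\|L_j\varphi\|_2^2=O(\ell^{d-1})$. Now let $\varphi$ be $T$ or a diagonal entry of $ZT$. It is a product $\varphi'\varphi''$ of two Schwartz multipliers. For $\{i,j\}=\{1,2\}$ we obtain, uniformly in $\omega$,
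\begin{equation}\label{cut}
L_i\varphi L_j\approx L_i\varphi'\chi_i\chi_j\varphi''L_j\approx L_i\chi\varphi\chi L_j .
\end{equation}

By Proposition \ref{factor}, $\tau(ZTW_{2n})$ is a sum of two traces of cyclic products. In each, $2n\geq2$ factors $L_i\varphi L_j$ alternate with the uniformly bounded operators $\tilde R_j$. Replacing these factors one at a time according to \eqref{cut} changes the trace by $o(\ell^{d-1})$. The result is the same trace with $A$ replaced by the contraction $\chi A\chi$. Moreover
$$
|\tau(ZTW_{2n})|\leq\|ZTA\|_2\|TA\|_2\|T\|^{2n-2}\leq C\ell^{d-1}e^{-(2n-2)\xi},
$$
so the tail of the series \eqref{Fsum}, divided by $\ell^{d-1}$, is small uniformly in $\ell$. We apply Theorem \ref{traceineq} to $\chi A\chi$ and use $\|\chi h^{1/2}\|_2^2=\ell^{d-1}|\Omega|P(1,\xi)$ on $\calH$. This gives
$$
\limsup\ell^{1-d}|F(\xi)|\leq|\Omega|\,P(1,\xi).
$$
By \eqref{local} and Lemma \ref{decay}(b),
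$\ell^{1-d}|F(\xi)|\leq\frac12(|\Omega_1|+|\Omega_2|)P(1,\xi)+\epsilon_\ell(\xi)$, where $\epsilon_\ell\geq0$ and
$$
\int_0^\infty\epsilon_\ell(\xi)\,\der\xi\leq C\sum_{j=1}^2\int_{\R^{d-1}\setminus\Omega_j}\min\big\{1,(\ell\dist(y,\Omega_j))^{-d}\big\}\,\der y\longrightarrow0 .
$$
The reverse Fatou lemma, applied to $\ell^{1-d}|F(\xi)|-\epsilon_\ell(\xi)$, yields $\limsup\ell^{1-d}|F|\leq|\Omega|P(1)$.

\emph{Lower bound.} We may assume $|\Omega|>0$. Let the first body be the Dirichlet obstacle or perfect conductor $\ell\Omega\times[-\ell,0]$ and the second its mirror image. Then $R_1=R_2=R$, and $R=R^*$ because the Green operator is symmetric. As in \cite{KK}, the attraction is a sum of squares. Indeed \eqref{Fsum} with $\omega=-e_d$ gives
\begin{equation}\label{squares}
-\ell^{1-d}F_d(\xi)=\sum_{n=1}^\infty\int\big\|T^{1/2}(RT)^{n-1}R\,\big((KT)^{1/2}\big)_{\ell y}\big\|^2\,\der y .
\end{equation}
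Fix $y$ in the interior of $\Omega$ and move the origin to $(\ell y,0)$. Every bounded subset of $\{z<0\}$ then lies in the first body for large $\ell$. We claim that $R\to-1$ strongly.

Let $f\in C_0^\infty(\{z>0\})$ and $\beta=\frac12U_+^*f$. The fields $Gf$ for the first body alone are bounded in $H(\R^d)$. Let $(u,\alpha)$ be a weak limit point of $(Gf,R\beta)$. Then $u\in H(\R^d)$ vanishes for $z<0$ and equals $U_+\alpha+U_-\beta$ for small $z>0$. By Lemma \ref{waves}(b), $\alpha=-\beta$. Thus $R\beta\to-\beta$ weakly, and hence in norm because $\|R\beta\|\leq\|\beta\|$. The claim follows by density.

The integrand in \eqref{squares} therefore tends to $\nu(2\pi)^{1-d}\int ke^{-2nk}\,\der p$ for almost every $y\in\Omega$. These limits sum to $P(1,\xi)$. Fatou's lemma in $(n,y,\xi)$ gives $\liminf\ell^{1-d}|F|\geq|\Omega|P(1)$.
\end{proof}

\appendix

\section{Plane waves at imaginary frequency}\label{app:waves}

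We prove Lemma \ref{waves}. Note that $\zeta_\pm\cdot\zeta_\pm=\kappa^2$, $\overline{\zeta_\pm}=-\zeta_\mp$ and $\overline{E_\pm}=E_\mp$. In the electromagnetic case put
$$
\mathbf p=p/|p|,\qquad\mathbf s=e_3\times\mathbf p,\qquad\mathbf n_\pm=\kappa^{-1}(k\mathbf p\pm\rmi|p|e_3).
$$
Then $k^{1/2}E_\pm$ maps $\mathbf s$ to $\mathbf s$ and $\mathbf p$ to $\mathbf n_\pm$. The vectors $\mathbf s,\mathbf n_\pm,\zeta_\pm/\kappa$ are orthonormal for the bilinear dot product, and
\begin{equation}\label{frame}
\zeta_\pm\times\mathbf s=\pm\kappa\,\mathbf n_\pm,\qquad\zeta_\pm\times\mathbf n_\pm=\mp\kappa\,\mathbf s,\qquad
\mathbf s\mathbf s^t+\mathbf n_\pm\mathbf n_\pm^t=1-\kappa^{-2}\zeta_\pm\zeta_\pm^t .
\end{equation}

(a) The free equation is $(-\Delta+\kappa^2)u=0$, together with $\operatorname{div}u=0$ in the electromagnetic case. Hence $\hat u=e^{-kz}E_+\hat\alpha+e^{kz}E_-\hat\beta$ for almost every $p$. Using \eqref{frame} and $\kappa^2(1+|\mathbf n_\pm|^2)=2k^2$ one finds that the mixed terms cancel and
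$$
|\widehat{Du}|^2+\kappa^2|\hat u|^2=2k\big(e^{-2kz}|\hat\alpha|^2+e^{2kz}|\hat\beta|^2\big).
$$
The same holds in the scalar case. Since $k\geq\kappa>0$, integration in $z$ and $p$ gives (a).

(b) Let $Nu$ be $\partial_zu$ in the scalar case and $(\curl u)\times e_3$ in the electromagnetic case. Let $M=1$ in the scalar case, and otherwise let $M\mathbf s=\mathbf s$ and $M\mathbf p=(k/\kappa)\mathbf p$. At $z=0$ we have, by \eqref{frame},
\begin{equation}\label{traces}
\hat u_{\mathrm{tan}}=k^{-1/2}M(\hat\alpha+\hat\beta),\qquad\widehat{Nu}=k^{1/2}M^{-1}(\hat\beta-\hat\alpha),
\end{equation}
where $u_{\mathrm{tan}}=u$ in the scalar case. For fixed $p$, integration by parts in $z$ leaves only the boundary term $-\widehat{Nu}\cdot\overline{\hat u_{\mathrm{tan}}}$. Its real part is $|\hat\alpha|^2-|\hat\beta|^2$.

(c) For $z<z_0$ the partial Fourier transform of $(-\Delta+\kappa^2)^{-1}f$ is $\frac1{2k}e^{kz}\int e^{-kz'}\hat f(p,z')\,\der z'$. This proves the scalar case. In the electromagnetic case $G_0=(1-\kappa^{-2}\nabla\operatorname{div})(-\Delta+\kappa^2)^{-1}$, and the additional factor acts as $1-\kappa^{-2}\zeta_-\zeta_-^t=kE_-E_+^*$.

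(d) The complex conjugate of $e^{\zeta_\mp\cdot x}E_\mp\beta$ is $e^{-\zeta_\pm\cdot x}E_\pm\overline\beta$. For the first pair of waves the matrix $\st$ is therefore constant. In the scalar case it equals $-k^{-1}\zeta_\pm\zeta_\pm^t\,\alpha\cdot\overline\beta$. In the electromagnetic case the terms mixing $\mathbf s$ and $\mathbf n_\pm$ cancel by \eqref{frame}, and we get $k^{-1}\kappa^2(\mathbf s\mathbf s^t+\mathbf n_\pm\mathbf n_\pm^t-1)\,\alpha\cdot\overline\beta$, which is the same expression. As $(\zeta_\pm)_d=\mp k$, the first formula follows.

For any two solutions of the free equation $\st(u,v)$ is divergence-free. In the scalar case this is immediate. In the electromagnetic case it follows from the identity $2\operatorname{div}\sigma(u,v)=-u\times\curl\overline v-\overline v\times\curl u$ for divergence-free fields. For the second pair of waves $\st$ is a constant matrix times $e^{\mp2kz}$, so its last column vanishes.

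(e) In the scalar case $\Upsilon=(\zeta_-,\kappa)/k$. In the electromagnetic case \eqref{pol} shows that $\kappa k^{-1/2}E_-$ has the stated properties, and $\zeta_-\times E_-\alpha=\kappa E_-(e_3\times\alpha)$ by \eqref{frame}. \qed

\section{An example of repulsion beyond Boyer's value}\label{app:boyer}

We prove Theorem \ref{boyer}. By scaling it suffices to consider $a=1$. Let $B_1=\{z\leq0\}$, $B_2=\{z\geq a\}$ and $\fb_j=0$. In Boyer's configuration the tangential trace of the field is unrestricted on $z=0$ and vanishes on $z=a$. Then $R_1=1$ and $R_2=-1$. In the formula for $P(a)$ the function $h$ is replaced by $k/(e^{2ak}+1)$, and the bodies repel with pressure $(1-2^{-d})P(a)$.

We perturb this configuration by coupling pairs of momenta. Let $p_0$ and $p_0'=p_0+\gamma$ be non-zero vectors of different lengths, and let $\Gamma$ be a lattice whose reciprocal lattice contains $\gamma$. Let $\mathcal P$ be a ball around $p_0$, so small that the four balls $\pm\mathcal P$, $\pm(\mathcal P+\gamma)$ have disjoint closures. For $p\in\pm\mathcal P$ put $p'=p\pm\gamma$. Let $c(p)$ be the Fourier transform of the trace of the field, or its $\mathbf s$-component in the electromagnetic case. For these pairs of modes we replace Boyer's conditions by
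$$
c(p')=\epsilon_1c(p)\quad\text{on }z=0,\qquad c(p)=-\epsilon_2c(p')\quad\text{on }z=a,
$$
with real $\epsilon_1,\epsilon_2$. This defines closed subspaces $V_j\subset H(\R^d\setminus B_j)$ which are independent of $\xi$ and invariant under $\Gamma$ and under complex conjugation. So we have two periodic passive bodies.

For a source-free field, $Nu$ is orthogonal to all admissible traces. Let $k,k'$ be the values of the symbol of $K$ at $p,p'$ and put $\eta=\log(k/k')$. By \eqref{traces} the reflection operators act on such a pair as
$$
R_j=(-1)^{j-1}\begin{pmatrix}\cos2\theta_j&\sin2\theta_j\\\sin2\theta_j&-\cos2\theta_j\end{pmatrix},\qquad\tan\theta_1=\epsilon_1e^{-\eta/2},\quad\tan\theta_2=\epsilon_2e^{\eta/2}.
$$
On all other modes they are unchanged. By \eqref{Fsum} each pair contributes $-\frac12\partial_a\log\det(1-R_1TR_2T)$ to $F_d(\xi)$, with respect to the measure $|\calC|(2\pi)^{1-d}\der p$. The quotient of this determinant by its unperturbed value $(1+e^{-2ak})(1+e^{-2ak'})$ is
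$$
\Lambda=1-\tfrac12(1-\cos2\theta_1\cos2\theta_2)(1-\tanh ak\tanh ak')+\tfrac12\sin2\theta_1\sin2\theta_2\sech ak\sech ak' .
$$
It suffices to arrange that $\int_0^\infty\partial_a\log\Lambda\,\der\xi<0$ at $p=p_0$ and $a=1$. By continuity this then holds on a small ball $\mathcal P$, and the repulsion exceeds Boyer's.

Put $\phi=\partial_a(\tanh ak\tanh ak')$ and $\psi=-\partial_a(\sech ak\sech ak')$ at $a=1$. Integrals without limits are over $\xi\in(0,\infty)$. Since $\eta$ is bounded and $\phi,\psi$ decay exponentially,
$$
\int\partial_a\log\Lambda=\epsilon_1^2\int e^{-\eta}\phi+\epsilon_2^2\int e^{\eta}\phi-2\epsilon_1\epsilon_2\int\psi+O(\epsilon_1^4+\epsilon_2^4).
$$
We must therefore show that the determinant
$$
\mathcal D=\Big(\int\phi\cosh\eta\Big)^2-\Big(\int\psi\Big)^2-\Big(\int\phi\sinh\eta\Big)^2
$$
of this quadratic form can be negative.

Let $|p_0|^2=\rho^2+\delta$, $|p_0'|^2=\rho^2-\delta$ and $q=\sqrt{\xi^2+\rho^2}$. We expand in $\delta$ for fixed $\rho>0$. We have $\eta=\delta/q^2+O(\delta^3)$, $k-k'=\delta/q+O(\delta^3)$, $\phi=2q\tanh q\sech^2q+O(\delta^2)$, and
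$$
\psi-\phi=\partial_a\big[(\cosh a(k-k')-1)\sech ak\sech ak'\big]=\frac{\delta^2}{q^2}(1-q\tanh q)\sech^2q+O(\delta^4).
$$
The remainders in the last two expansions decay exponentially in $\xi$. Hence
$$
\phi\cosh\eta-\psi=\delta^2\Big(\frac{\tanh q-q}{q^3}+\frac{\tanh q}{q}\Big)\sech^2q+O(\delta^4).
$$
Put $I_\pm=\int q^{\pm1}\tanh q\sech^2q$. Since $\tanh q\leq q$ we obtain
$$
\mathcal D\leq(\delta^2I_-)(4I_+)-(2\delta I_-)^2+O(\delta^4)=4\delta^2I_-(I_+-I_-)+O(\delta^4).
$$
As $\rho\to0$, dominated convergence and an integration by parts give
$$
I_+\to\frac12,\qquad I_-\to\frac12\int_0^\infty\frac{\tanh^2\xi}{\xi^2}\,\der\xi>\frac12\int_0^\infty\frac{\der\xi}{(1+\xi)^2}=\frac12 .
$$
Thus $\mathcal D<0$ if first $\rho$ and then $\delta$ are chosen small. This proves Theorem \ref{boyer}. \qed

\end{document}
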